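\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of blow up for a Parabolic-Elliptic Chemotaxis System
with gradient dependent sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study radial solutions of the Neumann problem for
$$u_t-\Delta u=-\dv(\chi u|\nabla v|^{p-2}\nabla v),\qquad -\Delta v=u-M,$$
in the unit ball of $\R^N$, $N\ge3$, where $M$ is the mean of the initial density.
Tello proved finite time blow up for $N/(N-1)<p<2$, $M>6$, large $\chi$ and initial
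data whose accumulated mass lies above a given profile. We give a short proof of
his theorem, including the existence of the solution and the bound on the blow up
time. It uses one smooth explicit subsolution and a pointwise comparison argument,
and it works under weaker assumptions on $\chi$ and on the data.
\end{abstract}

\section{Introduction}

Cells which move towards a chemical signal of their own making may aggregate. In
the model of Keller and Segel \cite{KS} their drift is proportional to the gradient
of the signal. J\"ager and Luckhaus \cite{JL} showed that, in a parabolic-elliptic
version of the model, the density can become unbounded in finite time. They reduced
the radial problem to one equation for the accumulated mass and compared its
solution with a subsolution.

In models with flux limitation the drift grows more slowly than the gradient.
Bellomo and Winkler \cite{BW} and Chiyoda, Mizukami and Yokota \cite{CMY} obtained
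blow up for such models with degenerate diffusion, by means of piecewise defined
subsolutions. For linear diffusion and the flux $uf(|\nabla v|^2)\nabla v$, with
$f\in C^2([0,\infty))$ and $f(\xi)\ge c(1+\xi)^{-\alpha}$, Winkler \cite{W} proved
by a moment method that sufficiently concentrated radial data blow up if $N\ge3$
and $\alpha<\frac{N-2}{2(N-1)}$. See also Marras, Vernier-Piro and Yokota
\cite{MVY}, and Mao and Li \cite{ML} on the instability of constant states. For the
singular flux $\chi u|\nabla v|^{p-2}\nabla v$, Negreanu and Tello \cite{NT}
obtained uniform bounds when $1<p<N/(N-1)$, and Tello \cite{T} proved blow up when
$N/(N-1)<p<2$. This last result is our subject.

Let $B$ be the open unit ball of $\R^N$ and $n$ its outer normal. The problem is
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\Delta u=-\dv(\chi u|\nabla v|^{p-2}\nabla v), & x\in B,\ t>0,\\[1mm]
-\Delta v=u-M, & x\in B,\ t>0,\\[1mm]
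\partial_nu=\partial_nv=0, & x\in\partial B,\ t>0,\\[1mm]
u(0,x)=u_0(x), & x\in B,
\end{array}\right.
\end{equation}
where $M=|B|^{-1}\int_Bu_0\,dx$. We assume
\begin{equation}\label{H1}
N\ge3,\qquad \frac{N}{N-1}\le p<2,\qquad M\ge6,\qquad
u_0\in C(\overline B)\ \text{ radial},
\end{equation}
and we fix $\gamma$ such that
\begin{equation}\label{H2}
1<\gamma\le\min\Big\{1+\frac1N,\ 1+\frac{2-p}{N(p-1)}\Big\},\qquad
\chi_N:=\frac{\chi}{N^p}>2\gamma .
\end{equation}
The condition on the initial data is expressed through
$$U_0(\rho):=\frac1{|B|}\int_{|x|<\rho^{1/N}}(u_0-M)\,dx,\qquad 0\le\rho\le1 .$$
Solutions are radial, continuous weak solutions (Definition \ref{def}). This class
contains all radial classical solutions.

\begin{theorem}\label{t1}
Assume \eqref{H1}, \eqref{H2} and that, for some $\delta>0$,
\begin{equation}\label{H3}
U_0(\rho)\ge\delta\rho^\gamma(1-\rho)^2,\qquad 0<\rho<1 .
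\end{equation}
Put
\begin{equation}\label{Tstar}
T^*:=\frac{2\,\delta^{-(p-1)/2}}{(p-1)\gamma N^2(\chi_N-2\gamma)} .
\end{equation}
Then \eqref{P} has no solution in $[0,T)$ with $T>T^*$. Moreover, there are
$T_{bu}\in(0,T^*]$ and a solution in $[0,T_{bu})$ such that
$$\lim_{t\to T_{bu}}\|u(t)\|_{L^\infty(B)}=\infty .$$
\end{theorem}

The main theorem of \cite{T} is stated in terms of a profile $\phi_0$ and a number
$\epsilon$. All we need to know about them is that
\begin{equation}\label{phi0}
\phi_0(\rho)=\frac{\rho^\gamma}{1+\rho^\gamma}\ \text{ in }(0,\tfrac12],\qquad
\phi_0(\rho)\ge\frac{2(1-\rho)}{1+2^\gamma}\ \text{ in }(\tfrac12,1),
\end{equation}
and
\begin{equation}\label{eps}
0<\epsilon\le\frac{\chi_N\gamma(p-1)}{2^{p+1}} .
\end{equation}
The bound \eqref{eps} is the first entry of the minimum which defines $\epsilon$
in \cite{T}.

\begin{corollary}\label{c1}
Assume \eqref{H1}, \eqref{H2}, \eqref{phi0}, \eqref{eps} and
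$\gamma\le\chi_N/2-1$.
\begin{itemize}
\item[(a)] If $N|B|\int_{|x|<\rho^{1/N}}(u_0-M)\,dx\ge\phi_0(\rho)$ in $(0,1)$,
the conclusions of Theorem \ref{t1} hold with $T^*\le1/\epsilon$.
\item[(b)] If $U_0\ge\phi_0$ in $(0,1)$, they hold with
$T^*\le1/(N^2\epsilon)$.
\end{itemize}
\end{corollary}

The hypotheses of \cite[Theorem 1.1]{T} include those of (a), since
$N|B|=N\pi^{N/2}/\Gamma(\frac N2+1)$. Thus (a) contains that theorem as it is
stated. The proof in \cite{T} is carried out after rescaling mass and time, and (b)
is the statement in those variables. We do not need the further restrictions on
$\chi$, $\gamma$ and $u_0$ made there, nor a sign condition on $u_0$. These
relaxations and the endpoint $p=N/(N-1)$ are by-products of the proof. We claim no
priority for the endpoint: we recall work of Kohatsu and Senba on a critical mass
for this exponent, which we have not been able to consult.

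Section \ref{s2} contains the equation of the accumulated mass, and Section
\ref{s3} local existence and regularity. The subsolution is given in Section
\ref{s4} and the comparison lemma in Section \ref{s5}. Section \ref{s6} concludes.
The only results we quote are Schauder's fixed point theorem and standard facts
about linear parabolic equations.

The proof rests on the function
$$\phi(t,\rho)=(1-\rho)^2\,\frac{\rho^\gamma}{\rho^\gamma+a(t)} .$$
The strategy is that of \cite{JL}. The second factor, the power law for $a(t)$ and
the upper bounds on $\gamma$ come from \cite{T}. There this factor is used for
$\rho<1/2$, where three regimes are distinguished, and is glued to two further
pieces. The comparison then needs weighted energy estimates and Hardy's
inequality, because the nonlinearity is not Lipschitz at zero. What we add is the
factor $(1-\rho)^2$, which serves two purposes. First, all three terms of the
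equation can now be measured against a single quantity on the whole interval, so
there is no gluing and there are no cases. Second, $\phi$ is convex near both of
its zeros, and there diffusion dominates the non-Lipschitz term. The classical
maximum point argument (see \cite[Lemma 5.1]{BW} for its use with accumulated
masses) is therefore enough.

\section{The equation for the accumulated mass}\label{s2}

From now on we write
$$q:=p-1\in(0,1),\qquad \sigma:=(1-q)\Big(1-\frac1N\Big),\qquad
g(\xi):=|\xi|^{q-1}\xi,\quad g(0):=0 .$$
The lower bound on $p$ and the last upper bound on $\gamma$ in \eqref{H2} are
equivalent, respectively, to
\begin{equation}\label{exp}
\sigma\le1-\frac2N\qquad\text{and}\qquad \sigma+\gamma q\le1 .
\end{equation}
For continuous radial $u$, the radial solution of $-\Delta v=u-M$ is determined,
up to a constant, by
\begin{equation}\label{gradv}
\nabla v(x)=-x\int_0^1\big(u(sx)-M\big)s^{N-1}\,ds .
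\end{equation}
We put $f[u]:=\chi u|\nabla v|^{p-2}\nabla v$, with value $0$ where $\nabla v=0$.

\begin{definition}\label{def}
A solution of \eqref{P} in $[0,T)$ is a function $u\in C([0,T)\times\overline B)$,
radial in $x$, such that
\begin{equation}\label{weak}
\int_Bu(t)\zeta\,dx=\int_Bu_0\zeta\,dx
+\int_0^t\!\!\int_B\big(u\Delta\zeta+f[u]\cdot\nabla\zeta\big)\,dx\,ds
\end{equation}
for all $t<T$ and all $\zeta\in C^2(\overline B)$ with $\partial_n\zeta=0$ on
$\partial B$.
\end{definition}

Taking $\zeta=1$ we see that $u(t)$ has mean $M$, so \eqref{gradv} gives
$\partial_nv=0$ on $\partial B$. As in \cite{JL,T}, let
$$U(t,\rho):=\frac1{|B|}\int_{|x|<\rho^{1/N}}\big(u(t,x)-M\big)\,dx .$$
With $r=|x|$ and $\rho=r^N$ we have
\begin{equation}\label{U}
U_\rho=u-M,\qquad v_r=-\frac{U}{Nr^{N-1}},\qquad U(t,0)=U(t,1)=0 .
\end{equation}
In particular, $U$ and $U_\rho$ are continuous in $[0,T)\times[0,1]$.

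Given $\eta\in C_c^\infty(0,1)$, take $\zeta(x)=\int_{|x|^N}^1\eta$ in
\eqref{weak}. Then $dx$ becomes $|B|\,d\rho$, and
$$\Delta\zeta=-N^2(\rho^{2-2/N}\eta)',\qquad
f[u]\cdot\nabla\zeta=N^2\chi_N\,\rho^\sigma(U_\rho+M)g(U)\,\eta .$$
Integrating by parts in $\rho$ we obtain
$$\frac1{N^2}\frac{d}{dt}\int_0^1U\eta\,d\rho
=\int_0^1\Big(U(\rho^{2-2/N}\eta)''
+\chi_N\rho^\sigma(U_\rho+M)g(U)\eta\Big)d\rho .$$
Hence, in the sense of distributions in $(0,T)\times(0,1)$,
\begin{equation}\label{L}
\mathcal L(U):=N^{-2}U_t-\rho^{2-2/N}U_{\rho\rho}
-\chi_N\rho^\sigma(U_\rho+M)g(U)=0 .
\end{equation}

\section{Local existence and regularity of solutions}\label{s3}

We denote by $e^{t\Delta}$ the Neumann heat semigroup, which is a strongly
continuous contraction semigroup on $C(\overline B)$. For
$f\in L^\infty((0,1)\times B;\R^N)$, let $z=Sf$ be the weak solution of the linear
problem
$$z_t=\dv(\nabla z-f)\ \text{ in }B,\qquad
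(\nabla z-f)\cdot n=0\ \text{ on }\partial B,\qquad z(0)=0 .$$
We use the H\"older estimate for this problem (see \cite[Chapter VI]{L} or
\cite{DER}): there are $\beta\in(0,1)$ and $C_0>0$, depending only on $N$, such
that
\begin{equation}\label{holder}
\|Sf\|_{C^\beta([0,1]\times\overline B)}\le C_0\|f\|_\infty .
\end{equation}
Fields given on a shorter time interval are extended by zero. Since $Sf(0)=0$, we
also have $\|Sf(t)\|_\infty\le C_0t^\beta\|f\|_\infty$.

For $t\le1$, the identity \eqref{weak} is equivalent to
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0+(Sf[u])(t).
\end{equation}
Indeed, the right-hand side satisfies \eqref{weak} with the given field $f[u]$.
This linear identity has at most one continuous solution, as one sees by testing
with the Neumann eigenfunctions. The same equivalence holds from any later initial
time.

\begin{lemma}\label{exist}
There are $T_{bu}\in(0,\infty]$ and a solution of \eqref{P} in $[0,T_{bu})$ such
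that, if $T_{bu}<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T_{bu}$.
\end{lemma}

\begin{proof}
Let $K\ge0$. By \eqref{gradv}, the bound $|u|\le K+1$ implies
$|f[u]|\le\Lambda(K):=\chi(K+1)(K+1+M)^q$. Put
$\tau(K):=\min\{1,(2C_0\Lambda(K))^{-1/\beta}\}$, a positive nonincreasing
function of $K$. If $\|u_0\|_\infty\le K$, $t\le\tau(K)$ and $|u|\le K+1$ in
$[0,t]\times\overline B$, then
\begin{equation}\label{self}
\|e^{t\Delta}u_0+(Sf[u])(t)\|_\infty\le K+\tfrac12 .
\end{equation}
So the right-hand side of \eqref{mild}, which preserves radial symmetry, maps the
closed convex set
$$\{u\in C([0,\tau(K)]\times\overline B):\ u\text{ radial},\ |u|\le K+1\}$$
into itself. The map is continuous because $\xi\mapsto|\xi|^{p-2}\xi$ is
continuous, and it is compact by \eqref{holder}. Schauder's theorem gives a
solution in $[0,\tau(K)]$.

We restart at the times $t_0=0$, $t_{k+1}=t_k+\tau(\|u(t_k)\|_\infty)$, and obtain
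a solution in $[0,T_{bu})$, where $T_{bu}:=\lim t_k$. Suppose $T_{bu}<\infty$.
Then $\tau(\|u(t_k)\|_\infty)\to0$, so $\|u(t_k)\|_\infty\to\infty$. If we had
$\|u(t')\|_\infty\le K$ at some time $t'>T_{bu}-\tau(K)$, then \eqref{self},
applied from $t'$, would prevent $\|u(t)\|_\infty$ from reaching $K+1$ in
$[t',T_{bu})$. This is impossible. Since $K$ is arbitrary, the limit is infinite.
\end{proof}

\begin{lemma}\label{reg}
For every solution in $[0,T)$, the derivatives $U_t$ and $U_{\rho\rho}$ are
continuous in $(0,T)\times(0,1)$, and \eqref{L} holds there pointwise.
\end{lemma}

\begin{proof}
By \eqref{mild} and \eqref{holder}, $u$ is locally H\"older continuous for $t>0$.
By \eqref{U}, the function $F:=\chi_N\rho^\sigma(U_\rho+M)g(U)$ is then locally
H\"older continuous in $(0,T)\times(0,1)$. Thus $U$ is a continuous distributional
solution of $N^{-2}U_t-\rho^{2-2/N}U_{\rho\rho}=F$, a linear equation with smooth
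coefficients which is locally uniformly parabolic. By interior Schauder regularity
(see \cite{L}), such a solution is classical.
\end{proof}

\section{A smooth subsolution}\label{s4}

For $0\le t<T^*$ and $0\le\rho\le1$ we define
$$a(t):=\frac1\delta\Big(1-\frac t{T^*}\Big)^{2/q},\qquad
h:=\frac{\rho^\gamma}{\rho^\gamma+a(t)},\qquad \phi:=(1-\rho)^2h .$$
The value \eqref{Tstar} is chosen so that
\begin{equation}\label{ode}
-a'=N^2\gamma(\chi_N-2\gamma)\,a^{1-q/2}.
\end{equation}

\begin{lemma}\label{sub}
Under \eqref{H1} and \eqref{H2}, $\mathcal L(\phi)\le0$ in $[0,T^*)\times(0,1)$.
\end{lemma}

\begin{proof}
We have $0<h<1$, $1<\gamma\le4/3$ and
\begin{equation}\label{hder}
\rho h_\rho=\gamma h(1-h),\qquad
\rho h_{\rho\rho}=(\gamma-1-2\gamma h)h_\rho .
\end{equation}
We compare each term of $\mathcal L(\phi)$ with
$$R:=\rho^\sigma(1-\rho)^2h^q(h_\rho+3).$$

\emph{The chemotactic term.} Since $(1-\rho)^2\ge1-2\rho$,
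$2\rho h_\rho\le\gamma/2\le1$ and $M\ge6$,
$$\phi_\rho+M=(1-\rho)^2h_\rho-2(1-\rho)h+M\ge h_\rho+3 .$$
Also $\phi^q\ge(1-\rho)^2h^q$, because $q<1$. Therefore
\begin{equation}\label{e1}
\rho^\sigma(\phi_\rho+M)g(\phi)\ge R .
\end{equation}

\emph{The diffusion term.} Write $y=1-\rho$. By \eqref{hder},
$$-\rho\phi_{\rho\rho}=-y^2\rho h_{\rho\rho}+4y\rho h_\rho-2\rho h
\le2\gamma y^2hh_\rho+(4\gamma y-2\rho)h .$$
Here $4\gamma y-2\rho\le6\gamma y^2$, since the polynomial
$3\gamma y^2-(2\gamma+1)y+1$ has discriminant $4(\gamma-1)^2-3<0$. So
$-\rho\phi_{\rho\rho}\le2\gamma y^2h(h_\rho+3)$. As $h\le h^q$, and
$\rho^{1-2/N}\le\rho^\sigma$ by \eqref{exp}, we get
\begin{equation}\label{e2}
-\rho^{2-2/N}\phi_{\rho\rho}\le2\gamma R .
\end{equation}

\emph{The time derivative.} Write $D=\rho^\gamma+a$. By \eqref{exp},
$\rho^\sigma h^q\ge\rho D^{-q}$. Moreover $\rho h_\rho=\gamma a\rho^\gamma D^{-2}$
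and $3\rho\ge\gamma\rho^\gamma$. Hence
$$\rho^\sigma h^q(h_\rho+3)\ge\frac{\gamma\rho^\gamma}{D^2}\cdot\frac{a+D^2}{D^q}
\ge\frac{\gamma\rho^\gamma}{D^2}\,a^{1-q/2},$$
where we used $a+D^2\ge a^{1-q/2}(D^2)^{q/2}$. Since $h_t=-a'\rho^\gamma D^{-2}$,
\eqref{ode} gives
\begin{equation}\label{e3}
N^{-2}\phi_t\le(\chi_N-2\gamma)R .
\end{equation}

By \eqref{e1}--\eqref{e3},
$\mathcal L(\phi)\le(\chi_N-2\gamma)R+2\gamma R-\chi_NR=0$.
\end{proof}

\section{A pointwise comparison lemma}\label{s5}

\begin{lemma}\label{comp}
Assume \eqref{H1}--\eqref{H3} and let $u$ be any solution in $[0,T)$. Then
$U\ge\phi$ for $0\le t<\min\{T,T^*\}$ and $0\le\rho\le1$.
\end{lemma}

\begin{proof}
Fix $t_1<\min\{T,T^*\}$. In $[0,t_1]\times(0,1)$ we consider
$$G:=N^{-2}\phi_t-\rho^{2-2/N}\phi_{\rho\rho}
-\chi_N\rho^\sigma(\phi_\rho+M)g(U),$$
and we claim that there is a constant $C\ge0$ such that
\begin{equation}\label{claim}
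G\le C(\phi-U)\qquad\text{wherever }\phi>U .
\end{equation}

Note that $\phi_\rho$ is bounded. As $\rho\to0$ we have $U=O(\rho)$ by \eqref{U},
and $\phi_t=O(\rho^\gamma)$. So the first and third terms of $G$ are
$O(\rho^\gamma)$ and $O(\rho^{\sigma+q})$. Both are $o(\rho^{\gamma-2/N})$,
because $\sigma+q>1-1/N\ge\gamma-2/N$. As $\rho\to1$, both $\phi_t$ and $U$ tend
to zero. Consequently, uniformly in $t\in[0,t_1]$,
$$\lim_{\rho\to0}\rho^{2/N-\gamma}G=-\frac{\gamma(\gamma-1)}{a(t)},\qquad
\lim_{\rho\to1}G=-\frac2{1+a(t)} .$$
Hence there is $\rho_0\in(0,\frac12)$ such that $G<0$, and \eqref{claim} holds,
for $\rho\notin[\rho_0,1-\rho_0]$.

For $\rho\in[\rho_0,1-\rho_0]$, the function $\phi$ has a positive lower bound.
The inequality $1-g(\xi)\le2(1-\xi)$ holds for all $\xi<1$. We apply it to
$\xi=U/\phi$ and use Lemma \ref{sub}. Where $\phi>U$, this gives
$$G=\mathcal L(\phi)+\chi_N\rho^\sigma(\phi_\rho+M)\big(g(\phi)-g(U)\big)
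\le2\chi_N|\phi_\rho+M|\,\phi^{q-1}(\phi-U),$$
which proves \eqref{claim}.

Now let $w:=e^{-N^2(C+1)t}(\phi-U)$. It vanishes at $\rho=0$ and $\rho=1$, and
$w(0,\cdot)\le0$ by \eqref{H3}, since
$\phi(0,\rho)\le\delta\rho^\gamma(1-\rho)^2$. Suppose that $w$ has a positive
maximum over $[0,t_1]\times[0,1]$. It is attained at a point with $t>0$ and
$0<\rho<1$. There $w_t\ge0$, $U_\rho=\phi_\rho$ and
$U_{\rho\rho}\ge\phi_{\rho\rho}$. By Lemma \ref{reg} and \eqref{claim}, at this
point
$$(C+1)(\phi-U)\le N^{-2}(\phi_t-U_t)\le G\le C(\phi-U),$$
which contradicts $\phi>U$. Thus $w\le0$.
\end{proof}

\section{Blow up. Proofs of Theorem \ref{t1} and Corollary \ref{c1}}\label{s6}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that a solution exists in $[0,T)$ with $T>T^*$. Since $a(t)\to0$ as
$t\to T^*$, Lemma \ref{comp} gives $U(T^*,\rho)\ge(1-\rho)^2$ for all
$\rho\in(0,1)$. But $U(T^*,\cdot)$ is continuous and vanishes at $\rho=0$, a
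contradiction. In particular, the solution of Lemma \ref{exist} has
$T_{bu}\le T^*<\infty$, and so $\|u(t)\|_{L^\infty(B)}\to\infty$ as
$t\to T_{bu}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
We have $(1-\rho)^2(1+\rho^\gamma)\le1$ and
$\rho^\gamma(1-\rho)\le\frac14\le\frac2{1+2^\gamma}$. Hence \eqref{phi0} implies
$\phi_0\ge\rho^\gamma(1-\rho)^2$ in $(0,1)$. In case (b), \eqref{H3} therefore
holds with $\delta=1$. In case (a) the hypothesis reads $N|B|^2U_0\ge\phi_0$. Since
$|B|=4\pi/3$ for $N=3$, and $|B|<6$ in every dimension, we have $|B|^2\le N^3$. So
\eqref{H3} holds with $\delta=N^{-4}$.

From $\chi_N\ge2(\gamma+1)$ and $\gamma-1\le1/N\le q$ we obtain
$$\frac{\chi_N}{\chi_N-2\gamma}\le\gamma+1\le2+q\le2^{1+q}=2^p .$$
Then \eqref{Tstar} and \eqref{eps} give
$$T^*\le\frac{\delta^{-q/2}}{N^2}\cdot\frac{2^{p+1}}{\chi_N\gamma q}
\le\frac{\delta^{-q/2}}{N^2\epsilon}.$$
This proves (b). It also proves (a), where $\delta^{-q/2}=N^{2q}\le N^2$.
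\end{proof}

\begin{remark}
By Lemma \ref{comp}, $U>0$ for $0<\rho<1$. The nonlinearity in \eqref{L} is smooth
there, and iterating the argument of Lemma \ref{reg} shows that $u$ is smooth for
$0<|x|<1$ and $t>0$.
\end{remark}

\begin{remark}
Assume \eqref{H1} and $\chi>2N^p$, so that \eqref{H2} holds for $\gamma$ close to
$1$. If $u_0$ is nonincreasing in $|x|$ and not constant, then $U_0$ is concave,
vanishes at both ends and is not identically zero. Thus
$U_0\ge\delta\rho(1-\rho)$ for some $\delta>0$, and Theorem \ref{t1} applies,
however close $u_0$ is to $M$.
\end{remark}

\end{document}
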